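# Nonlinear stability of periodic and finite-gap waves in the derivative NLS equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study finite-gap solutions of the derivative nonlinear Schrödinger (DNLS) equation, among which the periodic standing waves have genus one. For a smooth spectral curve of any genus, we prove that these solutions are nonlinearly stable under localized perturbations, up to a modulation of their phases, if and only if all branch points of the Kaup–Newell problem lie on the imaginary axis. Stability holds for all time in the scaling-critical norm $L^2$ and in $H^1$, and the $L^2$ estimate is uniform over subharmonic perturbations of all periods. Instability is produced by compactly supported perturbations that are small in any given Sobolev norm.

## 1. Introduction

The derivative nonlinear Schrödinger (DNLS) equation
$$iu_t+u_{xx}+i(|u|^2u)_x=0 \tag{1.1}$$
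describes weakly nonlinear Alfvén waves in a magnetized plasma. Kaup and Newell [12] obtained it as the compatibility condition of the system $\varphi_x=U\varphi$, $\varphi_t=V\varphi$, where $z=\lambda^2$ and
$$U=\begin{pmatrix}-iz&\lambda u\\-\lambda\bar u&iz\end{pmatrix},\qquad V=\begin{pmatrix}-2iz^2+iz|u|^2&\lambda(2zu+iu_x-|u|^2u)\\ \lambda(-2z\bar u+i\bar u_x+|u|^2\bar u)&2iz^2-iz|u|^2\end{pmatrix}.\tag{1.2}$$

Periodic and finite-gap solutions of (1.1) were constructed in [11, 7]. Chen, Pelinovsky and Upsal [4] classified the periodic standing waves by the eight roots of a polynomial in $\lambda$. Using [19] and numerical spectra for a subfamily, they concluded that a wave is spectrally stable exactly when all eight roots are imaginary, and they left nonlinear stability open. Co-periodic stability was studied in [8], and rogue waves on these backgrounds were found in [3]. Recently Ling, Tang and Yu [15] proved the spectral criterion for eight distinct roots and determined spectral stability for every multiple of the period. Their results concern the linearized equation in genus one.

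Nonlinear stability under localized perturbations is harder, because the second variation of a conserved quantity has essential spectrum down to zero. For waves that cannot be reduced to constants, it was first proved by Bukieda and de Rijk [2], who treated $H^2$ perturbations of cnoidal KdV waves. Nonlinear modulational instability was proved for several other dispersive models in [10].

*Our aim* is to show that the criterion of [4] governs the nonlinear dynamics in every genus. Fix $n\ge1$ and consider matrices
$$M(\lambda)=\begin{pmatrix}-iA(z)&\lambda B(z)\\-\lambda B^*(z)&iA(z)\end{pmatrix},\qquad B^*(z)=\overline{B(\bar z)},\tag{1.3}$$
where $A$ is a real monic polynomial of degree $n$ and $B$ is a complex polynomial of degree less than $n$.

**Definition 1.** Let $P$ be a real monic polynomial of degree $2n$ with simple roots, and let $b\in\mathbb R$. A *finite-gap torus* $\mathbb T$ is a connected component of the set of matrices (1.3) with $A(0)=b$ and $A^2+zBB^*=P$.

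Let $\mathsf u(\theta)$ be the coefficient of $z^{n-1}$ in $B$ at the point $\theta\in\mathbb T$. We recall in Section 2 that $\mathbb T$ is a flat $n$-torus, and that $u_*(x,t)=\mathsf u(\theta+xk+t\omega)$ solves (1.1) for two constant vectors $k,\omega$. The genus is $n-1$, and the periodic standing waves correspond to $n=2$.

Put $u^\theta(x)=\mathsf u(\theta+xk)$. As in [2], the phases must be allowed to vary in space, so we measure the distance to $\mathbb T$ by
$$D_s(u)^2=\int_{\mathbb R}\min_\theta\|u-u^\theta\|^2_{H^s(x,x+2)}\,dx\quad(s=0,1),\qquad D_\infty(u)=\sup_x\min_\theta\|u-u^\theta\|_{L^\infty(x,x+2)}.$$

**Theorem.** *Let $u_*$ be a solution on a finite-gap torus $\mathbb T$, and let $u$ solve (1.1) with $u(0)=u_*(0)+v_0$. There are constants $\delta,C,\varepsilon_0>0$, depending only on $\mathbb T$, with the following properties.*

1. *Suppose that all roots of $P(\lambda^2)$ lie on the imaginary axis. Let $s\in\{0,1\}$, $v_0\in H^\infty(\mathbb R)$ and $\|v_0\|_{H^s}\le\delta$. Then $u$ is global and $D_s(u(t))\le C\|v_0\|_{H^s}$ for all $t$. Moreover, there is a function $\theta(x,t)\in\mathbb T$ such that, for all $t$,*
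$$\|u-\mathsf u(\theta)\|_{L^2}+\|\theta_x-k\|_{L^2}\le C\|v_0\|_{L^2}.\tag{1.4}$$

2. *Under the same assumption on $P$, suppose that $u_*(0)$ and the smooth function $v_0$ are both multiplied by $e^{i\sigma}$ under a shift $\Lambda\ge1$. If $\|v_0\|_{L^2(0,\Lambda)}\le\delta$, then $u$ is global, (1.4) holds with norms over $(0,\Lambda)$, and*
$$\min_\theta\|u(t)-u^\theta\|_{L^2(0,\Lambda)}\le C\Lambda\|v_0\|_{L^2(0,\Lambda)}.$$

3. *Suppose that $P(\lambda^2)$ has a root off the imaginary axis. For every $m$ there are $v_0\in C_c^\infty(\mathbb R)$ of arbitrarily small $H^m$ norm such that $D_0(u(t))$ and $D_\infty(u(t))$ each exceed $\varepsilon_0$ at some positive time.*

In short:

> **A finite-gap solution of the DNLS equation is nonlinearly stable under localized perturbations, up to phase modulation, precisely when every root of $P(\lambda^2)$ is imaginary.**

Several ideas in the proof come from earlier work. Conserved quantities were combined to obtain a nonnegative second variation at periodic waves in [1, 6, 2]. Transmission coefficients at complex spectral points were used at low regularity in [14, 13] and, for (1.1), in [9]. Subtracting a closed one-form from a Lagrangian is Mather's device [16]. The new steps are a coercivity argument that needs neither periodicity nor completeness of squared eigenfunctions, and an instability argument based on a conflict between the two Lax equations.

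Section 2 collects properties of finite-gap solutions. Section 3 constructs the conserved quantities, and Section 4 computes their second variation. Stability is proved in Section 5 and instability in Section 6. Section 7 lists open questions. Constants $c,C>0$ depend only on $\mathbb T$ unless stated otherwise.

## 2. Properties of finite-gap solutions

Let $y=\sqrt{P(z)}$, with $y\sim z^n$ at infinity. Set $U_0=-i\sigma_3$, and set $U_j=(z^jM/y)_+$ for $j\ge1$, where $(\cdot)_+$ keeps the positive powers of $\lambda$. The following facts are standard.

**Proposition 1.** *The vector fields $\partial_jM=[U_j,M]$ are constant fields for a flat structure $\mathbb T\cong\mathbb R^n/\text{lattice}$. With $k=\partial_1$ and $\omega=2\partial_2$, the function $u_*$ solves (1.1), and $U_1=U$, $2U_2=V$. For every bounded interval $I$, the map $\theta\mapsto u^\theta|_I$ embeds $\mathbb T$ in $L^2(I)$.*

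*Proof.* The set $\mathbb T$ is compact, because $A^2+z|B|^2=P$ for $z>0$. Since $P$ has simple roots, $A,B,B^*$ have no common root.

There are $2n-1$ equations in $3n-1$ real unknowns, with linearization $2A\,(\delta A/z)+B^*\delta B+B\,\delta B^*$. Given a real polynomial $f$ of degree at most $2n-2$, solve $B^*X_1+BX_2\equiv f \pmod A$ with $\deg X_i<n$. Take $\delta B=(X_1+X_2^*)/2$ and find $\delta A/z$ by division. Thus the linearization is onto, and $\mathbb T$ is an $n$-manifold.

For $j\ge1$ write $z^jM/y=U_j+L_j$. The commutator $[U_j,M]=-[L_j,M]$ has the symmetries of (1.3), has degree less than $2n$ in $\lambda$, and vanishes at $\lambda=0$. It is therefore tangent to $\mathbb T$. So is $\partial_0$, which rotates the phase of $B$. The positive part of $[U_i+L_i,U_j+L_j]=0$ gives
$$\partial_iU_j-\partial_jU_i=[U_i,U_j],$$
and this also holds for $i=0$. Hence the fields commute.

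If a combination of $U_0,\dots,U_{n-1}$ commutes with $M$, it is a polynomial multiple of $M$ by coprimality, and so it vanishes by degree. Thus $\partial_0,\dots,\partial_{n-1}$ are independent everywhere, which gives the flat structure.

The identity $U_1=U$ is immediate, and $M_x=[U,M]$ reads
$$A_x=iz(\bar uB-uB^*),\qquad B_x=-2i(zB-uA).\tag{2.1}$$
The second equation and $\det(M/y)=1$ determine the coefficients of $M/y$ recursively as differential polynomials in $u$. The first terms are
$$A/y=1-\tfrac12|u|^2z^{-1}+\cdots,\qquad B/y=uz^{-1}+\tfrac12(iu_x-|u|^2u)z^{-2}+\cdots,$$
so $2U_2=V$. The recursion also expresses $M$ through finitely many derivatives of $u$ at one point, which proves the last claim. ∎

**Remark 1.** For a standing wave $u=\tilde u(x+2ct)e^{4ibt}$, the Lax matrix of [4] has
$$A=z^2-(c+\tfrac12|u|^2)z+b,\qquad B=uz+\tfrac12(iu_x-|u|^2u)-cu.$$
Then $P(\lambda^2)$ is the polynomial of degree eight in [4], and $\mathbb T$ is the orbit of the wave under translations and rotations. So (1.4) says that $u$ is close in $L^2(\mathbb R)$ to the wave with a modulated position and phase. The restriction $a=0$ on the parameters, made for the numerical spectra in [4], is not needed.

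**Remark 2.** Since $P\ge0$ for $z>0$, its real roots are nonpositive. Thus all roots of $P(\lambda^2)$ are imaginary if and only if all roots of $P(z)$ are real. Both cases occur for every $n$: take $B$ a small constant and $A$ with simple roots that are all negative, or all positive.

Let $\varepsilon_*$ be a small absolute constant, and choose $\ell<1$ with $\ell^{1/2}\max|\mathsf u|\le\varepsilon_*/4$. Let $\mathcal U$ be the set of functions whose $L^2$ norm on every interval of length $\ell$ is less than $\varepsilon_*$. If $\varphi_x=U\varphi$ at $z=\zeta$, then $\mu=\varphi_2/(\lambda\varphi_1)$ solves the first of the equations
$$\mu_x=-\bar u+2i\zeta\mu-\zeta u\mu^2,\qquad p_x=u-(2i\zeta-2\zeta u\mu)p.\tag{2.2}$$

**Proposition 2.** *Let $\zeta=i\kappa$ with $\kappa\ge1/\ell$ fixed, and let $u\in\mathcal U$. System (2.2) has a unique solution with $|\mu|\le\kappa^{-1/2}$ and $p$ bounded. It depends smoothly on $u$, and*
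$$|\mu[u]-\mu[\tilde u]|(x)\le C\int_0^\infty e^{-r}|u-\tilde u|(x-r)\,dr.\tag{2.3}$$
*If $u$ solves (1.1) and has bounded derivatives, then*
$$(\zeta u\mu)_t=(V_{11}+\lambda\mu V_{12})_x.\tag{2.4}$$
*For large $\kappa$, on $\mathbb T$ we have*
$$\mu=-iB^*/(A+y),\qquad p=B/(2iy).\tag{2.5}$$
*For $n$ distinct large nodes $\zeta_j=i\kappa_j$, the map $\mu=(\mu_1,\dots,\mu_n)$ embeds $\mathbb T$ in $\mathbb C^n$.*

*Proof.* We have $\int_0^\infty e^{-\kappa r}|u(x-r)|\,dr\le2\varepsilon_*\kappa^{-1/2}$. Hence
$$\mu\mapsto-\int_0^\infty e^{-2\kappa r}(\bar u+i\kappa u\mu^2)(x-r)\,dr$$
is a contraction of the ball $|\mu|\le\kappa^{-1/2}$.

The integral of $2\kappa^{1/2}|u|$ over an interval of length $r$ is at most $\kappa r+1$. So the linearized equation for $\mu$, and the equation for a difference of two solutions, have forward propagators bounded by $e^{1-\kappa r}$. The equation for $p$ has the same bound backward. This gives $p$, the smooth dependence and (2.3).

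The defect $\mu_t-(V_{21}/\lambda-2V_{11}\mu-\lambda V_{12}\mu^2)$ is a bounded solution of the homogeneous linearized equation on $\mathbb R$, so it vanishes. Then (2.4) is the equality of the mixed derivatives of $\log\varphi_1$.

The functions (2.5) solve (2.2) by (2.1), and they are $O(1/\kappa)$. They satisfy
$$A+i\zeta B\mu=y,\qquad (A+y)\mu+iB^*=0.\tag{2.6}$$
Let $(\tilde A,\tilde B)$ be the difference of two points with the same $\mu$, or a tangent vector with $d\mu=0$. By (2.6), $\tilde A^2+z\tilde B\tilde B^*$ vanishes at every $\zeta_j$. This real polynomial has degree less than $2n$, so it is zero. Taking $z>0$ gives $\tilde A=\tilde B=0$. ∎

We fix such nodes from now on. The formal solution $\mu=\sum m_jz^{-j-1}$ of (2.2), with $\zeta=z$, has
$$m_0=\bar u/(2i),\qquad m_1=-\tfrac14\bar u_x+\tfrac i8|u|^2\bar u.$$
By (2.4), the functions $\rho_j=2ium_j$ are conserved densities. In particular $\rho_0=|u|^2$, and
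$$h_1:=4\operatorname{Re}\big(\rho_2-(um_1)_x\big)=|u_x|^2+\tfrac32|u|^2\operatorname{Im}(\bar uu_x)+\tfrac12|u|^6.$$

The classical energy method [18] applies to $v=u-u_*$, because the first-order terms $2|u|^2v_x+u^2\bar v_x$ are symmetric. It gives a unique maximal solution $v\in C^1_tH^\infty$, which continues as long as $\|v\|_{H^2}$ stays bounded. See [17] for rougher data.

**Proposition 3.** *If $u(t)\in\mathcal U$ throughout its interval of existence, then $u$ is global.*

*Proof.* Let $h_0=|u|^2$, and let $h_2$ be obtained from $16\operatorname{Re}\rho_4$ by integration by parts. Thus $h_2-|u_{xx}|^2$ is a sum of monomials with at most three derivatives in total and at most two on any factor. Let $H_j=\int h_j$, and define
$$\mathcal B_j=\int\big(h_j(u)-h_j(u_*)-h_j'(u_*)v\big)\,dx.$$
Write (1.1) as $u_t=X(u)$. The identity $H_j'(u)X(u)=0$ and its derivative give
$$\frac{d\mathcal B_j}{dt}=-H_j'(u_*)\big[X(u)-X(u_*)-X'(u_*)v\big]=H_j'(u_*)\big[(2u_*|v|^2+\bar u_*v^2+|v|^2v)_x\big].$$
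At a fixed time this is an identity between integrals that are at least quadratic in $v$. It therefore extends from decaying to bounded $u_*$ by a cutoff. Consequently $|d\mathcal B_j/dt|\le C\int(|v|^2+|v|^3)$.

The Gagliardo–Nirenberg inequality on intervals of length $\ell$ gives
$$\int|v|^6\le C_0\varepsilon_*^4\|v_x\|_{L^2}^2+C\|v\|_{L^2}^2,$$
with $C_0$ absolute. Hence $\mathcal B_1+C\mathcal B_0\ge c\|v\|_{H^1}^2$, and Gronwall's inequality bounds $\|v\|_{H^1}$ on bounded time intervals. On such intervals $\mathcal B_2$ is bounded, and $\mathcal B_2\ge\frac12\|v_{xx}\|_{L^2}^2-C(\|v\|_{H^1})$ by interpolation. ∎

## 3. Conserved quantities near a finite-gap torus

This section makes no assumption on the location of the roots of $P$. Let $\mathcal Z=\{\zeta_j,\bar\zeta_j\}$ and $q(z)=\prod_j(z^2+\kappa_j^2)$, and put
$$[\![f]\!]=\sum_{\zeta\in\mathcal Z}f(\zeta)/q'(\zeta).$$
For a polynomial $f$, this is the coefficient of $z^{-1}$ in the expansion of $f/q$ at infinity.

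For $u\in\mathcal U$ and each node $\zeta=\zeta_j$, define
$$\alpha=1+2\zeta p\mu,\qquad\beta=2ip,\qquad\beta^\sharp=2i\mu(1+\zeta p\mu).$$
Multiplying the linearized equation for $\mu$ by $p$ gives
$$2i\,\delta(u\mu)=(\beta\,\delta\mu)_x+\beta\,\delta\bar u+\beta^\sharp\delta u.\tag{3.1}$$
With $y_j=y(\zeta_j)$, define functions on $\mathcal Z$ by
$$\hat A(\zeta_j)=y_j\alpha_j,\quad\hat A(\bar\zeta_j)=\overline{y_j\alpha_j},\quad\hat B(\zeta_j)=y_j\beta_j,\quad\hat B(\bar\zeta_j)=\overline{y_j\beta_j^\sharp}.$$
By (2.2), they satisfy (2.1) and $\hat A^2+z\hat B\hat B^*=P$ on $\mathcal Z$. On $\mathbb T$ they agree with $A$ and $B$.

For a real polynomial $w$, put $w_j=w(\zeta_j)/q'(\zeta_j)$. If $\deg w\le n$ and $w_\infty$ is its coefficient of $z^n$, define the conserved density
$$e_w=w_\infty|u|^2-2\operatorname{Re}\sum_jw_jy_j\,2iu\mu_j.$$
By (3.1),
$$\delta e_w=-\partial_x\Big(2\operatorname{Re}\sum_jw_j\hat B(\zeta_j)\delta\mu_j\Big)+2\operatorname{Re}(G_w\,\delta\bar u),\qquad G_w=w_\infty u-[\![w\hat B]\!].\tag{3.2}$$

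We also need a density at the level of $H^1$. For $w=z^{n+2}$, expand $wy/q=z^2+c_1z+c_0+O(1/z)$ and set
$$e^1=\tfrac14h_1+c_1\operatorname{Re}\rho_1+c_0\rho_0-2\operatorname{Re}\sum_jw_jy_j\,2iu\mu_j.$$

We treat both densities in the same notation:

- For $e=e_w$, put $s=0$, $Y=\mu$ and $g=u$.
- For $e=e^1$, put $s=1$, $Y=(\mu,u)$ and $g=u_x$.

In both cases $Y_x=F(Y,g)$ with $F$ real-affine in $g$. The density $e(Y,g)$ is a constant times $|g|^2$ plus a function affine in $g$. The torus is embedded in the space of $Y$.

**Proposition 4.** *Along solutions on $\mathbb T$ we have $\delta e=\partial_x[\vartheta(\delta Y)]$, where $\vartheta$ is a smooth field of covectors at the points of $\mathbb T$. The restriction of $\vartheta$ to $\mathbb T$ is a closed one-form.*

*Proof.* On $\mathbb T$ we have $[\![wB]\!]=w_\infty u$, so $G_w=0$. Then (3.2) gives the first claim for $e_w$.

For $e^1$, apply (3.1) also to the formal series. Multiply it by $wy/q$ and take the coefficient of $z^{-1}$. The terms $[\![w(B\delta\bar u+B^*\delta u)]\!]$ from infinity and from $\mathcal Z$ cancel. What remains is $\partial_x$ of
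$$\vartheta=\operatorname{Re}\big[wB\,\delta\mu/q\big]_{z^{-1}}-\operatorname{Re}\delta(um_1)-2\operatorname{Re}\sum_jw_jB(\zeta_j)\delta\mu_j.$$
Since $wB/q=uz+O(1)$, the term $u\,\delta m_1$ cancels. So $\vartheta$ involves only $\delta u$ and the $\delta\mu_j$.

To prove closedness, differentiate (2.6) on $\mathbb T$. This gives $2A\,dB\wedge d\mu=-i\,dB\wedge dB^*$. Next, wedge the relation
$$2A\,(dA/z)+B^*dB+B\,dB^*=0$$
with $dB$ and with $dB^*$. It follows that $A$ divides both $B\,dB\wedge dB^*$ and $B^*dB\wedge dB^*$, and hence divides $dB\wedge dB^*$.

Therefore $\varpi=dB\wedge d\mu$ is a polynomial in $z$ of degree at most $n-2$, whose coefficients are real two-forms. In both cases
$$d\vartheta=[w\varpi/q]_{z^{-1}}-[\![w\varpi]\!]=0.\qquad∎$$

In a tubular neighborhood of $\mathbb T$, write
$$Y=Y(\theta)+\eta,\qquad g=g(\theta)+f,$$
where $Y(\theta)$ is the nearest point of $\mathbb T$ and $g(\theta)$ is the value of $g$ there. Put $\mathcal N_s(u)=\|\eta\|_{L^2}+\|f\|_{L^2}$. Expanding $Y_x=F(Y,g)$ gives
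$$\xi:=\theta_x-k=O(|\eta|+|f|),\qquad\eta_x-DF_\theta(\eta,f)+Y'(\theta)\xi=O(|\eta|^2+|\eta||f|).\tag{3.3}$$
Thus $\|\eta\|_{L^\infty}+\|\xi\|_{L^2}\le C\mathcal N_s$. In particular, a small value of $\mathcal N_s$ keeps $u$ strictly inside $\mathcal U$ and $Y$ strictly inside the tube. This justifies the continuity arguments below.

The one-form
$$\tilde\vartheta=\theta^*(\vartheta|_{\mathbb T})+d\big(\vartheta_\theta(\eta)\big)$$
is closed in the tube, and it equals $\vartheta$ at the points of $\mathbb T$. Define
$$\tilde e(Y,g)=e(Y,g)-\tilde\vartheta\big(F(Y,g)\big)-\text{const},\qquad\mathcal E=\int\tilde e\,dx.$$

**Proposition 5.** *For a suitable constant, $\tilde e$ and its differential vanish on $\mathbb T$. The functional $\mathcal E$ is conserved for solutions $u\in u_*+H^\infty$, as long as $u\in\mathcal U$ and $Y$ stays in the tube.*

*Proof.* Closedness gives $\delta[\tilde\vartheta(Y_x)]=\partial_x[\tilde\vartheta(\delta Y)]$. The values of $(\delta Y,\delta g)$ at one point are arbitrary, so Proposition 4 yields $d\tilde e=0$ on $\mathbb T$. Since $\mathbb T$ is connected, $\tilde e$ is constant there.

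By (2.4) and $\partial_t[\tilde\vartheta(Y_x)]=\partial_x[\tilde\vartheta(Y_t)]$, we have $\tilde e_t=J_x$. Here $J$ is a smooth function of $\mu$ and finitely many derivatives of $u$. For $u_*$ the density vanishes, so the flux $J_*$ is independent of $x$. By (2.3), $J-J_*\in L^2$ locally uniformly in time. For a smooth cutoff $\chi$,
$$\frac d{dt}\int\chi(x/L)\,\tilde e\,dx=-\frac1L\int\chi'(x/L)(J-J_*)\,dx=O(L^{-1/2}).$$
Let $L\to\infty$. ∎

Let $\mathcal Q_\theta$ be half the Hessian of $\tilde e$ at the point $\theta$. Its kernel contains the tangent space of $\mathbb T$, and
$$\tilde e=\mathcal Q_\theta(\eta,f)+O(|\eta|^3+|\eta|^2|f|).\tag{3.4}$$

**Proposition 6.** *Each of the following inequalities holds when its right side is small:*
$$\mathcal N_s(u_*+v)\le C\|v\|_{H^s},\qquad D_s\le C\mathcal N_s,\qquad D_\infty\le C\mathcal N_1,\qquad\mathcal N_0\le CD_0.$$
*If $\|v_0\|_{H^1}$ is small and $\mathcal N_0(u(t))$ stays small on a time interval containing $0$, then on that interval*
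$$\mathcal N_1(u(t))\le C\big(\|v_0\|_{H^1}+\mathcal N_0(u(t))\big).\tag{3.5}$$

*Proof.* The first inequality follows from (2.3). The next two follow by integrating $\theta_x=k+\xi$ over each window $(x,x+2)$.

For the fourth, choose windows $(x_0+j,x_0+j+2)$, $j\in\mathbb Z$, on which the distances $d_j$ to $\mathbb T$ satisfy $\sum d_j^2\le D_0^2$. Let $\theta_j$ be the minimizers. The windows overlap, so Proposition 1 gives $|\theta_j-\theta_{j+1}|\le C(d_j+d_{j+1})$. By (2.3), on the $j$th window,
$$|\mu[u]-\mu[u^{\theta_j}]|\le C\sum_{i\ge0}e^{-i/2}d_{j-i}.$$
Young's inequality gives $\mathcal N_0\le CD_0$.

For (3.5), use the density $e^1$. It satisfies
$$\tfrac18|f|^2-C|\eta|^2\le\tilde e\le C(|\eta|^2+|f|^2).$$
Here $|\eta|$ is the distance from $(\mu,u)$ to $\mathbb T$, so $\|\eta\|_{L^2}\le C\mathcal N_0$. Conservation of $\mathcal E$ and continuity in time give (3.5). ∎

## 4. Second variation in the case of imaginary roots

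Assume that all roots of $P(z)$ are real. The set $\{P<0\}$ consists of $n$ bounded gaps. Let $E$ be its complement in $\mathbb R$. We continue $y$ from the upper half-plane through the gaps, so that $y(\bar z)=-\overline{y(z)}$ on $\mathbb C\setminus E$.

Fix a profile $u=u^\theta$. For $v\in C_c^\infty$, let $Q_w(v)$ be the coefficient of $\varepsilon^2$ in
$$\int\big(e_w[u+\varepsilon v]-e_w[u]\big)\,dx.$$
Since $\tilde\vartheta$ is closed and $\mu[u+\varepsilon v]-\mu[u]$ decays at both ends, the one-form does not contribute to this integral. By (3.4) and (3.2),
$$Q_w(v)=\int\mathcal Q_{\theta+xk}(\delta\mu,v)\,dx,\qquad Q_w(v,h)=\operatorname{Re}\int\bar h\,\delta G_w\,dx.\tag{4.1}$$
Here $\delta$ is the linearization in the direction $v$, and $Q_w(v,h)$ is the associated symmetric bilinear form. These forms are bounded on $L^2$.

Let $\Pi=\frac12(I+iM/y)$. Let $\varphi_+$ and $\varphi_-$ solve $\varphi_x=U\varphi$ in the range and the kernel of $\Pi$, respectively. Put
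$$\Phi=(\varphi_+,\varphi_-),\qquad W=\lambda\begin{pmatrix}0&v\\-\bar v&0\end{pmatrix},\qquad Z=\Phi^{-1}W\Phi.\tag{4.2}$$

**Proposition 7.** *For every real polynomial $w$ with $\deg w\le n$,*
$$Q_w(v)=\frac1\pi\int_E\frac{w(z)\,y(z+i0)}{|z|\,q(z)}\,\Big|\int Z_{12}\,dx\Big|^2dz.\tag{4.3}$$
*Here $\Phi$ is normalized by $\Phi^\dagger\Phi=I$ for $z>0$ and by $\Phi^\dagger\sigma_3\Phi=\pm\sigma_3$ for $z<0$.*

*Proof.* Define
$$K(z)=\iint_{x>x'}Z_{12}(x)Z_{21}(x')\,dx'dx.$$
The integrand is the trace of a product of two propagators, two factors $W$, and the projectors $\Pi(x)$ and $I-\Pi(x')$. It is unchanged under $\lambda\mapsto-\lambda$. So $K$ is holomorphic on $\mathbb C\setminus E$, and $|K|\le C_v|z|/|P|$ on bounded sets. The symmetry $(\lambda,\varphi_1,\varphi_2)\mapsto(\bar\lambda,\bar\varphi_2,-\bar\varphi_1)$ gives $K(\bar z)=\overline{K(z)}$.

*Values at the nodes.* Write the solution for $u+\varepsilon v$ that equals $\varphi_+$ near $-\infty$ as $\Phi\,(c_+,c_-)^T$. Then $(c_+,c_-)^T_x=\varepsilon Z(c_+,c_-)^T$, so the coefficient of $\varepsilon^2$ in $\log c_+(+\infty)$ is $K$. At $z=\zeta_j$ the solution $\varphi_+$ grows and $\varphi_-$ decays as $x\to+\infty$. Since $(\log\varphi_1)_x=-iz+zu\mu$, the quantity $\log c_+(+\infty)$ is the increment of $\zeta_j\int u\mu_j\,dx$. Hence
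$$Q_w(v)=w_\infty\|v\|_{L^2}^2-2\operatorname{Re}\sum_j\operatorname{Res}_{\zeta_j}\mathcal F,\qquad\mathcal F=\frac{2iwyK}{zq}.$$

*Behavior at infinity.* For large $z$, the columns of $\Phi$ are proportional to $(1,\lambda\mu)^T$ and $(-i\lambda B/(A+y),1)^T$, with $\mu$ as in (2.5). Normalizing by $\det\Phi=1$, we obtain
$$Z_{12}=\lambda e^{2izx}\big(ve^{i\Theta}+O(1/z)\big),\qquad Z_{21}=-\lambda e^{-2izx}\big(\bar ve^{-i\Theta}+O(1/z)\big),$$
where $\Theta_x=|u|^2$. The errors are compactly supported and bounded in $C^2$. Two integrations by parts give $2iK=\|v\|_{L^2}^2+O(1/z)$, uniformly for $\operatorname{Im}z\ge0$.

Now integrate $\mathcal F$ over the boundary of a large upper half-disk. The singularities on $\mathbb R$ are $O(|P|^{-1/2})$, and the arc contributes $i\pi w_\infty\|v\|_{L^2}^2$. Taking imaginary parts,
$$Q_w(v)=-\frac1\pi\int_{\mathbb R}\operatorname{Im}\mathcal F(z+i0)\,dz.$$

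*Boundary values.* In the gaps $y$ is imaginary and $K$ is real, so $\mathcal F$ is real. Crossing $E$ exchanges $\varphi_+$ and $\varphi_-$, and hence
$$2\operatorname{Re}K(z+i0)=\int Z_{12}\,dx\int Z_{21}\,dx.$$
For $z>0$, the matrices $U,W,M$ lie in $su(2)$, so $Z_{21}=-\overline{Z_{12}}$. For $z<0$ they lie in $su(1,1)$. As $M$ has distinct imaginary eigenvalues, its eigenvectors are then $\sigma_3$-orthogonal with opposite signs, so $Z_{21}=\overline{Z_{12}}$. This change of sign cancels that of $1/z$, and (4.3) follows. ∎

Fix a monic polynomial $w^0$ of degree $n$ with one root in each gap. From now on, $Q$, $\mathcal Q_\theta$ and $\mathcal E$ refer to $w^0$. Both $w^0$ and $y(z+i0)$ change sign across every gap, so $Q\ge0$. For each $w$ with $\deg w\le n$, we have $|w|\le C|w^0|$ on $E$. Therefore
$$|Q_w(v,h)|\le C\,Q(v)^{1/2}Q(h)^{1/2}.\tag{4.4}$$
Let $d_\theta(\nu,v)$ be the distance from $(\nu,v)\in\mathbb C^{n+1}$ to the tangent space at $\theta$ of the torus $\{(\mu(\theta),\mathsf u(\theta))\}$.

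**Proposition 8.** *For all $\theta\in\mathbb T$ and $v\in L^2$,*
$$Q(v)\ge c\int d_{\theta+xk}(\delta\mu,v)^2\,dx.$$

*Proof.* By density we may take $v\in C_c^\infty$. Write $G_j=G_{z^j}$ for $0\le j\le n$. By (4.1), (4.4) and $Q(h)\le C\|h\|_{L^2}^2$,
$$\|\delta G_j\|_{L^2}^2\le CQ(v).$$

Next, let $a_j=[\![z^j\hat A]\!]$ for $-1\le j\le n-1$. By (2.1), $\partial_xa_j=2\operatorname{Im}(\bar uG_{j+1})$. Linearizing and testing against a real $\chi\in C_c^\infty$ gives
$$\int\chi'\,\delta a_j\,dx=-2Q_{z^{j+1}}(v,i\chi u).$$
The pair $(-i\chi\mu,i\chi u)$ is tangent to $\mathbb T$, and it solves the linearized equation for $\mu$ up to an error $O(|\chi'|)$. So (4.1) gives $Q(i\chi u)\le C\|\chi'\|_{L^2}^2$. The derivatives $\chi'$ are dense in $L^2(\mathbb R)$, and (4.4) yields
$$\|\delta a_j\|_{L^2}^2\le CQ(v).$$

At a point of $\mathbb T$, consider the finite-dimensional linear map
$$(v,\delta\mu,\delta p)\mapsto(\delta G_0,\dots,\delta G_n,\ \delta a_{-1},\dots,\delta a_{n-1}).$$
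It vanishes on tangent vectors, since $G_j$ and $a_j$ are constant on $\mathbb T$.

Conversely, take an element of its kernel. By Lagrange interpolation, $\delta\hat A$ and $\delta\hat B$ are the restrictions to $\mathcal Z$ of polynomials $\delta A$ and $\delta B$ of degree less than $n$, with $\delta A$ real. The condition $\delta G_n=0$ says that the coefficient of $z^{n-1}$ in $\delta B$ is $v$. The condition $\delta a_{-1}=0$ says that $\delta A(0)=0$. The polynomial
$$2A\,\delta A+z(B^*\delta B+B\,\delta B^*)$$
has degree less than $2n$ and vanishes on $\mathcal Z$, so it is zero. Thus $(\delta A,\delta B)$ is tangent to $\mathbb T$. It determines $(\delta\mu,\delta p)$, because $p=\beta/(2i)$ and $\mu=-i\beta^\sharp/(1+\alpha)$.

The kernel is therefore exactly the tangent space, and the rank is constant. By compactness,
$$d_\theta(\delta\mu,v)\le C\sum_j\big(|\delta G_j|+|\delta a_j|\big).$$
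Squaring and integrating completes the proof. ∎

> The second variation controls, in $L^2(\mathbb R)$, every direction transverse to the torus.

## 5. Nonlinear stability

We keep the assumption of Section 4 and take $s=0$.

**Proposition 9.** *If $\mathcal N_0(u)$ is small, then $c\,\mathcal N_0(u)^2\le\mathcal E(u)\le C\mathcal N_0(u)^2$.*

*Proof.* The upper bound follows from (3.4). For the lower bound we first extend Proposition 8 to approximate solutions of the linearized equation.

Fix a line $\theta^0(x)=\theta^0(0)+xk$. Let $\eta\in H^1$ and $f,\xi\in L^2$ be arbitrary functions with compact support, and put
$$r=\eta_x-DF_{\theta^0}(\eta,f)+Y'(\theta^0)\xi.$$
We claim that
$$\int\mathcal Q_{\theta^0}(\eta,f)\,dx\ge c\int d_{\theta^0}(\eta,f)^2\,dx-C\|r\|_{L^2}^2.\tag{5.1}$$

To see this, take a smooth cutoff $\chi$ equal to one near $0$, and set
$$\tau(x)=\chi(x/L')\int_{-\infty}^x\xi,\qquad(\nu,v)=(\eta,f)+\big(Y'(\theta^0)\tau,\ g'(\theta^0)\tau\big).$$
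Constant vectors $\tau$ give solutions of the linearized equation. Hence $\nu_x-DF(\nu,v)=r+o(1)$ in $L^2$ as $L'\to\infty$. By the exponential stability established in Proposition 2,
$$\|\nu-\delta\mu\|_{L^2}\le C\|r\|_{L^2}+o(1).$$
Adding tangent vectors changes neither $\mathcal Q$ nor $d$, and $\mathcal Q$ is bounded with respect to $d$. So Proposition 8 and Young's inequality give (5.1).

Now let $\theta,\eta,f,\xi$ be the coordinates of $u$. Put $\chi_L(x)=\chi((x-x_0)/L)$, where $L\ge1$, and take the line $\theta^0$ through $\theta(x_0)$. On the support of $\chi_L$ we have $|\theta-\theta^0|\le CL\mathcal N_0$. Apply (5.1) to $\chi_L\cdot(\eta,f,\xi)$. By (3.3),
$$|r|\le|\chi_L'||\eta|+CL\mathcal N_0\,|\chi_L|\,(|\eta|+|f|).$$
Since $\eta$ is normal to $\mathbb T$ at $\theta$, we have $d_{\theta^0}(\eta,f)\ge c(|\eta|+|f|)$ when $L\mathcal N_0$ is small. Together with (3.4), this gives
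$$\int\chi_L^2\,\tilde e\,dx\ge(c-CL\mathcal N_0)\int\chi_L^2(|\eta|^2+|f|^2)\,dx-C\int|\chi_L'|^2|\eta|^2dx.$$
Integrating over $x_0$ yields $\mathcal E\ge(c-CL\mathcal N_0-CL^{-2})\mathcal N_0^2$. Choose $L$ large, and then $\mathcal N_0$ small. ∎

*Proof of part 1 of the Theorem.* While $\mathcal N_0$ is small, Propositions 5, 6 and 9 give
$$\mathcal N_0(u(t))^2\le C\mathcal E(u(t))=C\mathcal E(u(0))\le C\|v_0\|_{L^2}^2.$$
By continuity, this bound holds on the whole interval of existence if $\delta$ is small. In particular $u(t)\in\mathcal U$, so $u$ is global by Proposition 3. Estimate (1.4) follows from $f=u-\mathsf u(\theta)$ and (3.3). The bounds on $D_0$ and $D_1$ follow from Proposition 6. ∎

*Proof of part 2.* The rotation $(u,\mu)\mapsto(e^{i\sigma}u,e^{-i\sigma}\mu)$ is an isometry that preserves $\mathbb T$, $e_w$ and $\tilde\vartheta$. Hence $|\eta|$, $|f|$, $\tilde e$ and $J$ are $\Lambda$-periodic.

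Define $\mathcal N_0$, $\mathcal E$ and $\mathcal B_j$ by integrals over one period. Conservation of $\mathcal E$ is then immediate, and the proof of Proposition 3 is unchanged. In Proposition 9 we regard $u$ as a function on $\mathbb R$ and integrate over $x_0\in(0,\Lambda)$. The bound $|\theta-\theta^0|\le CL\mathcal N_0$ still holds because $\Lambda\ge1$, so no constant depends on $\Lambda$. This proves (1.4).

Finally, on $(0,\Lambda)$ the function $\theta$ stays within $C\Lambda^{1/2}\mathcal N_0$ of a line with direction $k$. This gives the orbital estimate. ∎

## 6. Nonlinear instability

Assume now that $P(z)$ has a nonreal root. For $z\neq0$ and $y^2=P(z)\ne0$, let $\varphi_\pm$ solve both Lax equations for $u_*$, in the range and the kernel of $\Pi$. We normalize them by $\det\Phi=1$.

**Proposition 10.** *There are real numbers $\gamma,\Gamma$ and smooth functions $\mathsf h_\pm$ on $\mathbb T$, all depending on $(z,y)$, such that*
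$$\log|\varphi_\pm|=\pm(\gamma x+\Gamma t)+\mathsf h_\pm(\theta+xk+t\omega)+\text{const}.\tag{6.1}$$
*Arbitrarily near each nonreal root of $P$, there are points with $\gamma=0$ and $\Gamma>0$.*

*Proof.* Extend $\varphi_+$ to a solution of the compatible systems $\partial_j\varphi=U_j\varphi$. The rates $r_j=\partial_j\log|\varphi_+|$ depend only on the range of $\Pi$. They are therefore functions on $\mathbb T$, with $\partial_ir_j=\partial_jr_i$. Choose $\mathsf h_+$ so that $r_j-\partial_j\mathsf h_+$ is constant for $j<n$. For every other $j$, this difference is annihilated by $\partial_0,\dots,\partial_{n-1}$, so it is constant too.

Since $\det\Phi=1$, the product $|\varphi_+||\varphi_-|$ is a positive function on $\mathbb T$. This proves (6.1). It also shows that $\gamma$ and $\Gamma$ are odd in $y$.

Let $\varphi_+$ depend holomorphically on $z$, and let $\psi$ be the first row of $\Phi^{-1}$. Then
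$$\partial_z\varphi_+=(\psi\,\partial_z\varphi_+)\varphi_++(\partial_z\Pi)\varphi_+,\qquad(\psi\,\partial_z\varphi_+)_x=\operatorname{tr}(\Pi\,\partial_zU).$$
The same identity holds in $t$, with $V$ in place of $U$. Differentiate $\log|\varphi_+|$ in $z$, take its increment over a unit step, and average over $\mathbb T$. The term with $\partial_z\Pi$ drops out, and we obtain
$$d\gamma=\operatorname{Im}\frac{\mathcal P_1\,dz}y,\qquad d\Gamma=\operatorname{Im}\frac{\mathcal P_2\,dz}y.\tag{6.2}$$
Here $\mathcal P_1$ and $\mathcal P_2$ are the averages of $-\frac12\operatorname{tr}(M\partial_zU)$ and $-\frac12\operatorname{tr}(M\partial_zV)$. They are real polynomials in $z$, with leading terms $z^n$ and $4z^{n+1}$.

Near a nonreal branch point, $\gamma$ is harmonic on the curve $y^2=P$. It is odd and nonconstant, so it vanishes on an analytic arc of nonreal points. Suppose that $\Gamma$ also vanishes on this arc. Then both differentials in (6.2) are real along it. With $\mathcal S=\mathcal P_2/\mathcal P_1$, the pair $(z_1,z_2)=(z,\bar z)$ satisfies
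$$\mathcal S(z_1)=\mathcal S(z_2),\qquad\frac{\mathcal P_1(z_1)^2}{P(z_1)}\,dz_1^2=\frac{\mathcal P_1(z_2)^2}{P(z_2)}\,dz_2^2.\tag{6.3}$$
A subarc lies on one irreducible component of the algebraic curve given by the first equation. By analytic continuation, both equations hold on the compact normalization of that component.

At a pole of $z_1$, the left quadratic differential has a pole of order at least four. The right one has at most a simple pole wherever $z_2$ is finite. So $z_2$ has a pole at the same point. Since $\mathcal S=4z+O(1)$ is injective near infinity, $z_1=z_2$ near that point, and hence identically. The arc would then be real, which is a contradiction.

Thus $\Gamma\ne0$ somewhere on the arc, and we choose the sign of $y$ so that $\Gamma>0$. ∎

Fix such a point $(z,y)$. The solutions $\varphi_\pm$ are bounded in $x$, but they grow and decay in $t$. The next proposition shows that the decaying direction persists for any solution that stays near $\mathbb T$.

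**Proposition 11.** *For every $\varrho\in(0,1)$ there is $\varepsilon>0$ with the following property. Suppose that $v_0\in C_c^\infty$ and that $D_\infty(u(t))\le\varepsilon$ for all $t\ge0$. Then the equation $\varphi_x=U\varphi$ for $u(0)$ has a nonzero solution $c_+\varphi_++c_-\varphi_-$ with*
$$|c_+|\le C\varrho\,|c_-|$$
*on both sides of the support of $v_0$. Here $\varphi_\pm$ are taken at $t=0$, with $|\varphi_\pm(0,0)|$ comparable to one.*

*Proof.* Fix $x_0$, and identify $(x_0,x_0+1)$ with $(0,1)$.

*Tracking the phase.* By Proposition 1 and compactness, finitely many moments $\int\chi_iu^\theta dx$, with $\chi_i\in C_c^\infty(0,1)$, embed $\mathbb T$. Let $\theta(t)$ be the nearest point of this embedded torus to the moments of $u(t)$. Then $\|u(t)-u^{\theta(t)}\|_{L^\infty(0,1)}\le C\varepsilon$. By (1.1), the time derivatives of the moments are
$$\int\big(i\chi_i''u+\chi_i'|u|^2u\big)\,dx.$$
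For $u^\theta$ this vector is the image of $\omega$. Hence $\theta_t=\omega+O(\varepsilon)$.

*Averaging the time equation.* Let $\varphi$ solve both Lax equations for $u$, and let $S(x)$ be the transfer matrix from $0$ to $x$ at time $t$. Choose a smooth $\chi\ge0$ of integral one, supported in $(0,1)$ so close to $0$ that $T[u]=\int\chi S\,dx$ is within $\frac12$ of the identity. Put
$$\Psi(t)=\int\chi\varphi\,dx=T[u(t)]\,\varphi(0,t).$$
Write $V=V_0+\partial_xV_1$, where $V_0$ and $V_1$ contain no derivatives of $u$. Integration by parts gives $\Psi_t=\mathcal V[u(t)]\Psi$, where
$$\mathcal V[u]=\int(\chi V_0-\chi'V_1-\chi V_1U)S\,dx\;T[u]^{-1}.$$
This matrix is a locally Lipschitz function of $u\in L^\infty(0,1)$.

*The cone.* We use the cone argument from the theory of exponential dichotomies [5]. With $\Pi_+=\Pi$ and $\Pi_-=I-\Pi$, define
$$n_\pm=e^{-\mathsf h_\pm(\theta)}\big|\Pi_\pm(\theta)\,T[u^\theta]^{-1}\Psi\big|.$$
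The functions $n_\pm^2$ are smooth in $(\theta,\Psi)$, and their sum is comparable to $|\Psi|^2$. For solutions on $\mathbb T$, (6.1) gives $(n_\pm^2)_t=\pm2\Gamma n_\pm^2$. For $u$, the same equations hold with an error $O(\varepsilon)|\Psi|^2$. If $\varepsilon\le c\varrho^2$, then $\Delta=n_+^2-\varrho^2n_-^2$ satisfies
$$\Delta_t\ge\Gamma(n_+^2+\varrho^2n_-^2)\ge\Gamma|\Delta|.\tag{6.4}$$

At one value of $x_0$, choose solutions with $|\Psi(0)|=1$ and $\Delta(t_m)\le0$, where $t_m\to\infty$. A subsequential limit has $\Delta\le0$ for all $t\ge0$. By (6.4), it satisfies $\varphi(x_0,\cdot)\in L^2(0,\infty)$.

Transfer matrices over a fixed interval in $x$ are bounded uniformly in $t$. Hence $\varphi(x,\cdot)\in L^2(0,\infty)$ for every $x$. It follows that $\Delta(0)\le0$ for every $x_0$, since otherwise (6.4) forces exponential growth.

Where $v_0$ vanishes on $(x_0,x_0+1)$, the point $\theta(0)$ is the exact phase of $u_*$. Since $\gamma=0$, the numbers $n_\pm$ are then comparable to $|c_\pm|$. ∎

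*Proof of part 3 of the Theorem.* We build a long, weak perturbation in resonance with $\varphi_-=(\phi_1,\phi_2)^T$. For $\iota\in\{1,i\}$, put
$$g_\iota=\iota\phi_1^2+\bar\iota\bar\phi_2^2.$$
These functions are bounded with all their derivatives, and
$$|g_1|^2+|g_i|^2=2(|\phi_1|^4+|\phi_2|^4)\ge c.$$
Take $\chi\in C_c^\infty$ with $\chi\ge0$ and integral one, and set
$$v_0(x)=aL^{-1}\chi(x/L)\,g_\iota(x),\qquad a>0,\quad L\ge1.$$
Then $\|v_0\|_{H^m}\le C_maL^{-1/2}$, and the matrix $Z$ of (4.2) satisfies $\int|Z|\,dx\le Ca$.

We have $Z_{12}=\lambda(v_0\phi_2^2+\bar v_0\phi_1^2)$, and therefore
$$\operatorname{Re}\Big(\frac\iota\lambda\int Z_{12}\,dx\Big)=\frac aL\int\chi(x/L)\,|g_\iota|^2dx.$$
For each $L$, one choice of $\iota$ gives $|\int Z_{12}\,dx|\ge ca$.

The coefficients $(c_+,c_-)$ are carried across the support of $v_0$ by the matrix $I+\int Z\,dx+O(a^2)$. Fix $a$ small, and then fix $\varrho$ much smaller than $a$. A nonzero solution with $|c_+|\le C\varrho|c_-|$ on the left has $|c_+|\ge c'a|c_-|$ on the right. This is incompatible with the conclusion of Proposition 11.

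Let $\varepsilon$ be the constant of Proposition 11, decreased so that $D_\infty(u)\le\varepsilon$ implies $u\in\mathcal U$. It does not depend on $L$. If $D_\infty(u(t))\le\varepsilon$ throughout the forward interval of existence, then $u$ exists for all $t\ge0$ by Proposition 3, and we have a contradiction. So $D_\infty(u(t))>\varepsilon$ at some positive time, for every $L$.

Finally, suppose that $D_0(u(t))\le\varepsilon_0$ throughout the forward interval of existence. Proposition 6 gives
$$D_\infty(u(t))\le C\big(\varepsilon_0+\|v_0\|_{H^1}\big).$$
This is less than $\varepsilon$ if $\varepsilon_0<\varepsilon$ is small enough and $L$ is large, which is again a contradiction. ∎

## 7. Conclusion

The position of the roots of $P(\lambda^2)$ decides the nonlinear stability of finite-gap solutions of the DNLS equation in every genus. When the roots are imaginary, a conserved quantity built from the mass and $n$ Weyl functions controls the distance to the torus. When they are not, a resonant perturbation turns the direction that decays in time, and the solution must leave a neighborhood of the torus. For $n=2$ this is the nonlinear counterpart of the spectral criterion in [4, 15].

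Three questions are not settled here:

- We assumed that $P(z)$ has simple roots. This excludes the trigonometric waves and the solitary waves that bound the elliptic families.
- The Theorem controls the gradient of the phases but does not describe their behavior for large time.
- Some waves with nonimaginary roots are spectrally stable for small multiples of their period [15]. The Theorem does not address their nonlinear stability in those periodic classes.
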